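\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\mo}{\mathcal{O}}\newcommand{\ma}{\mathcal{A}}\newcommand{\mk}{\mathcal{K}}
\newcommand{\mx}{\mathcal{X}}\newcommand{\p}{\mathfrak{p}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Leb}{Leb}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}\newtheorem*{ex}{Example}\newtheorem{rem}{Remark}

\begin{document}
\title{Algebraic reduction for space-time codes\\ based on division algebras of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
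Algebraic reduction decodes a division algebra code by factoring the normalized channel as $H=EU$, where $U$ is a unit of a maximal order and $E$ is an error term. We determine how $E$ grows with the number $n$ of antennas. For every division algebra with totally complex center and every channel, $E$ and $E^{-1}$ can be made polynomially bounded in $n\Delta$, where $\Delta$ is the normalized volume of the order. The bound does not depend on the number of fading blocks.\\
For algebras with a prime of full local index, we show that the noise enhancement is $(1+o(1))\,n\Delta/(\pi e)$ outside an exponentially small set of channels. Thus the units attain the sphere-covering bound, including its constant. We also obtain a search algorithm in every dimension, and generators of polynomial norm for the unit group.
\end{abstract}

\section{Introduction}
Codes built from orders in division algebras combine full rate with a non-vanishing determinant. Fading distorts the code lattice, so the receiver has to adapt its decoder to each channel. The usual remedy is LLL reduction, whose guarantees deteriorate exponentially with the dimension.

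\emph{Algebraic reduction} uses the ring structure instead. The receiver writes the normalized channel as $H=EU$ with $U$ a unit of the order. Since $U$ maps the code lattice onto itself, only $E$ has to be equalized, and one fixed decoder serves for all channels. The method was introduced for number fields in \cite{RBV}. Luzzi, Rekaya-Ben Othman and Belfiore \cite{LRB} extended it to quaternion algebras, and bounded $E$ for the Golden Code by computing a fundamental polyhedron. They suggested that a small volume makes the approximation better, and left algebras of higher degree for future work. Units also separate equalization from decoding in the universal codes of \cite{CLB}.

For each fixed algebra, compactness shows that $E$ can be kept bounded. It does not show how the bound grows with the degree $n$. We prove two results on this question.
\begin{itemize}
\item[-] \emph{For every channel}, the loss is at most polynomial in $n\Delta$ (Theorem \ref{t1}).
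\item[-] \emph{For almost every channel}, under a ramification condition, the loss is asymptotic to $n\Delta/(\pi e)$ (Theorem \ref{t2}). So the volume criterion of \cite{LRB} becomes exact in high dimension.
\end{itemize}

The size of units has also been studied for its own sake. Chinburg and Stover \cite{CS} found small generators for $S$-units with $S$ large, and asked whether spectral methods give generators of small height. The closest work to ours is that of Page \cite{Pa}, who used representation theory to bound the diameter of fundamental domains for unit groups of division algebras. Steiner \cite{St} treats Fuchsian groups. Deducing a covering statement from a spectral gap is a known technique \cite{BS,GGN,GK}. We know of no earlier bound that is polynomial in the degree, and of no asymptotic formula for the loss.

Two ingredients give these improvements. The general bounds behind property (T) \cite{Oh} would only yield a loss $(n\Delta)^{O(n)}$. We use instead the classification of the automorphic spectrum, which gives decay on the scale of the dimension $n^2$ of the group. To reach the exact constant, we prove that an order has subexponentially many elements of bounded operator norm.

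Section \ref{model} fixes the system model, and Section \ref{results} states the main results. Sections \ref{algo} and \ref{perf} deduce the search algorithm and the performance guarantees. The main results are proved in Section \ref{proofs}, and two auxiliary proofs are given in the Appendix.

\section{System model and notation}\label{model}
\subsection{System model}
Let $K$ be a totally complex number field of degree $2k$. Let $\ma$ be a central division algebra of degree $n\ge2$ over $K$, and let $\mo$ be a maximal order. We fix an isomorphism $\ma\otimes_\Q\R\cong M_n(\C)^k$ and write $x=(x_1,\dots,x_k)$. Then $\mo$ is a lattice of rank $N=2kn^2$, and the reduced norm $\Nrd$ is the determinant in each block.

Codewords are taken from a nonzero left ideal $\Lambda$ of $\mo$ and sent over $k$ fading blocks:
$$Y=HX+W,\qquad H\in GL_n(\C)^k,\quad X\in\Lambda .$$
The receiver knows $H$, and $W$ has i.i.d. complex Gaussian entries of variance $N_0$. The case $k=1$ is the quasi-static channel.

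Define $\Delta$ by requiring that $\mo$ have covolume $\Delta^{kn^2}$. Let $q_\p$ be the norm of a prime $\p$ of $K$, and let $e_\p$ be the local index of $\ma$ at $\p$. The discriminant formula for maximal orders \cite{Re} gives
\begin{equation}\label{Delta}
\Delta^k=\delta_K\prod_\p q_\p^{(1-1/e_\p)/2},\qquad \delta_K=2^{-k}|d_K|^{1/2}.
\end{equation}
In particular $n\Delta\ge1$. We call $\ma$ \emph{fully ramified} if $e_\p=n$ for some $\p$. This is automatic when $n$ is a prime power.

\begin{ex}[\textbf{Dense codes}]
The Golden Code has $\Delta=\sqrt5$. For every $n$, the algebras of minimal discriminant over $\Q(i)$ in \cite{VHLR} are fully ramified and have $\Delta=10^{(1-1/n)/2}$. The multiblock families of \cite{LV} have $\Delta<64$ for every $n$ and arbitrarily large $k$.
\end{ex}

\subsection{Notation}
We write $\norm x$ for the largest operator norm of the blocks $x_v$, and $\norm x_F^2=\sum_v\norm{x_v}_F^2$. Put
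$$G=SL_n(\C)^k,\qquad \mk=SU(n)^k,\qquad \Gamma=\{U\in\mo:\Nrd U=1\},\qquad \mx=G/\Gamma .$$
The space $\mx$ is compact \cite{Kl}. Its invariant probability measure is denoted by $\mu$. The function
$$d(g)=\log\max(\norm g,\norm{g^{-1}})$$
satisfies $d(g^{-1})=d(g)$ and $d(gg')\le d(g)+d(g')$.

\begin{rem}[\textbf{Separation}]\label{sep}
For $0\ne x\in\mo$, the number $\prod_v|\det x_v|^2$ is a positive integer. Hence $\norm{gxg'}\ge1$ for all $g,g'\in G$. By comparing volumes of balls, a real subspace of dimension $w$ contains at most $(1+2L)^w$ points of $g\mo g'$ with $\norm{\cdot}\le L$.
\end{rem}

\section{Algebraic reduction}\label{results}
\subsection{The error term}
Suppose that $H=zEU$, with $z$ a scalar and $U\in\mo^\times$. Then
\begin{equation}\label{eq}
(zE)^{-1}Y=UX+(zE)^{-1}W,\qquad UX\in\Lambda .
\end{equation}
The receiver decodes $UX$ in the fixed lattice $\Lambda$ and multiplies by $U^{-1}$. The average noise power in (\ref{eq}) is $N_0|z|^{-2}\norm{E^{-1}}_F^2/(kn)$. As in \cite{LRB}, we therefore define the \emph{loss} of a normalized channel $H\in G$ by
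$$\ell(H)=\min_{U\in\Gamma}\frac{\norm{UH^{-1}}_F^2}{kn}.$$
This is a function on $\mx$. It equals $1$ exactly when $E$ can be chosen unitary.

\subsection{Main results}
\begin{theo}[\textbf{Every channel}]\label{t1}
Let $R=(5\cdot10^4\,n\Delta)^{13}$. Every $H\in G$ can be written as $H=EU$ with $U\in\Gamma$, $\norm E<R$ and $\norm{E^{-1}}<R$.
\end{theo}

Polynomial growth cannot be avoided.

\begin{prop}[\textbf{Sphere-covering bound}]\label{lower}
For every $\tau>0$,
$$\mu\{\ell\le\tau\}\le\Big(\frac{4n\Delta}{\pi}\Big)^{k}\Big(\frac{\pi e\,\tau}{n\Delta}\Big)^{kn^2}.$$
In particular, some channel has $\ell(H)>(n\Delta)^{1-1/n^2}/10$.
\end{prop}

The units attain this bound asymptotically.

\begin{theo}[\textbf{The exact loss}]\label{t2}
Consider a sequence of fully ramified algebras with $n\to\infty$, $k\le n$ and $\log\Delta=o(n)$, with arbitrary maximal orders and embeddings. For every $\epsilon>0$ there is $c>0$ such that, for large $n$,
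$$(1-\epsilon)\frac{n\Delta}{\pi e}\le\ell(H)\le(1+\epsilon)\frac{n\Delta}{\pi e}$$
outside a subset of $\mx$ of measure at most $e^{-ckn^2}$. Moreover, $\max_H\ell(H)=O(n^2\Delta^2)$.
\end{theo}

\begin{ex}[\textbf{Dense codes}]
For the algebras over $\Q(i)$ of \cite{VHLR}, the typical loss is asymptotic to $\sqrt{10}\,n/(\pi e)\approx0.37\,n$, and the worst loss is $O(n^2)$.
\end{ex}

\begin{rem}[\textbf{Making a channel typical}]
Suppose the transmitter uses $g\Lambda$, where $g\Gamma$ is drawn from $\mu$ and $g$ is known to the receiver. This changes neither the volume nor the minimum determinant. For each fixed $H\in G$, the effective channel $Hg$ has law $\mu$ on $\mx$. So every channel then has the loss given by Theorem \ref{t2}, with overwhelming probability.
\end{rem}

\subsection{Blocks with unequal determinants}
Let $\varrho_K$ be the covering radius, in the supremum norm, of the lattice $\{(\log|u_v|)_v:u\in\mo_K^\times\}$ in the hyperplane of sum zero. It vanishes for $k=1$. It governs the commutative reduction of \cite{RBV}, and it is the only further obstruction.

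\begin{cor}\label{blocks}
Every $H\in GL_n(\C)^k$ with $\prod_v|\det H_v|=1$ can be written as $EU$ with $U\in\mo^\times$ and $d(E)<\log R+\varrho_K/n$. For some such $H$, every factorization has $d(E)\ge\varrho_K/n$.
\end{cor}
\begin{IEEEproof}
Choose $u\in\mo_K^\times$ with $\big|\log|\det H_v|-\log|u_v|\big|\le\varrho_K$ for all $v$. By Eichler's norm theorem (see \cite{Kl}), the map $\Nrd:\mo^\times\to\mo_K^\times$ is onto, so $u=\Nrd U_0$ for some $U_0\in\mo^\times$. Then $HU_0^{-1}=(z_vH'_v)_v$ with $H'\in G$ and $|\log|z_v||\le\varrho_K/n$. Now apply Theorem \ref{t1} to $H'$.

For the second claim, take $(\log|\det H_v|)_v$ at distance $\varrho_K$ from the lattice and use $|\log|\det E_v||\le n\,d(E)$.
\end{IEEEproof}

\section{The approximation algorithm}\label{algo}
Put $r=\log R$ and $\mathcal S=\{U\in\Gamma:d(U)<3r\}$. This list is computed once. By Remark \ref{sep}, it has at most $(1+2R^3)^N$ elements.

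\smallskip\noindent
\textbf{INPUT:} $H\in G$. Set $E=H$ and $U=1$.\\
\textbf{WHILE} $d(E)\ge r$: choose $S\in\mathcal S$ minimizing $d(ES^{-1})$, and update $E\leftarrow ES^{-1}$, $U\leftarrow SU$.\\
\textbf{OUTPUT:} $E$ and $U$, with $H=EU$.

\begin{prop}
The algorithm stops after at most $1+d(H)/r$ steps. Moreover, $\Gamma$ has a presentation whose generators are the elements of $\mathcal S$ and whose relations are the identities $SS'=S''$ that hold among them.
\end{prop}
\begin{IEEEproof}
By polar decomposition, every $g\in G$ factors as $g_1g_2$ with $d(g_1)+d(g_2)=d(g)$ and with any prescribed value $d(g_2)\in[0,d(g)]$.

Factor the current $E$ as $g_1g_2$ with $d(g_2)=\min(2r,d(E))$. By Theorem \ref{t1}, $g_2=E'S$ with $S\in\Gamma$ and $d(E')<r$. Then $S\in\mathcal S$ and $d(ES^{-1})<d(g_1)+r$. So a step lowers $d(E)$ by more than $r$ if $d(E)\ge2r$, and ends the search otherwise.

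The set $D=\{g\in G:d(g)<3r/2\}$ is open and path-connected, and $D\Gamma=G$. The factorization above shows that $D\gamma$ meets $D$ exactly when $\gamma\in\mathcal S$. Since $G$ is simply connected, Macbeath's theorem \cite{Mac} presents $\Gamma$ with these generators and with relations of the form $SS'=S''$.
\end{IEEEproof}

Thus the unit group is generated by matrices of norm less than $(5\cdot10^4n\Delta)^{39}$, uniformly in the degree and in the center.

\section{Performance of the reduction}\label{perf}
Let $R'=Re^{\varrho_K/n}$, so that $R'=R$ in the quasi-static case. By Corollary \ref{blocks}, any invertible channel is $H=zEU$ with $z=\prod_v|\det H_v|^{1/(kn)}$ and $d(E)<\log R'$.

We compare three error probabilities. Let $P_\Lambda(\sigma^2)$ be that of closest point decoding of $\Lambda$ in white noise of variance $\sigma^2$. Let $P_{\rm red}$ be that of the same decoder applied to (\ref{eq}). Let $P_{\rm opt}$ be that of closest point decoding in $H\Lambda$.

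\begin{prop}
For every invertible channel and every noise level,
$$P_\Lambda\big(N_0/(zR')^2\big)\le P_{\rm opt}\le P_{\rm red}\le P_\Lambda\big(N_0R'^2/z^2\big).$$
There is also a basis of $\Lambda$, independent of $H$, in which ZF detection applied to (\ref{eq}) corrects every noise with $\norm W_F<\lambda_1(H\Lambda)/(2N^{3/2}R'^2)$. Here $\lambda_1$ denotes the minimum distance.
\end{prop}
\begin{IEEEproof}
The covariance of the noise in (\ref{eq}) lies between $N_0/(zR')^2$ and $N_0R'^2/z^2$ times the identity. The Voronoi cell is convex and symmetric, so the last inequality is Anderson's inequality \cite{An}.

The number $1-P_{\rm opt}$ is the largest probability that this noise gives to a fundamental domain of $\Lambda$. This proves the middle inequality. Adding independent noise averages over translates of the domain, so it cannot increase this maximum. This proves the first inequality.

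By transference \cite{Ban}, $\Lambda^*$ has $N$ independent vectors of length at most $N/\lambda_1(\Lambda)$. Hence it has a basis of length at most $N^{3/2}/\lambda_1(\Lambda)$. Rounding in the dual basis corrects errors shorter than $\lambda_1(\Lambda)/(2N^{3/2})$. Finally, $\norm{(zE)^{-1}}\le R'/z$ and $\lambda_1(H\Lambda)\le zR'\lambda_1(\Lambda)$.
\end{IEEEproof}

For quasi-static codes with $\Delta$ polynomial in $n$, one fixed decoder is therefore within $O(\log n)$ dB of optimal lattice decoding on all channels.

\section{Finding the units}\label{proofs}
\subsection{Volumes}
Normalize the Haar measure $\vol$ on $G$ as the quotient of Lebesgue measure by the determinant map at $\det=1$. In one block, the fiber $\det=t$ carries this measure multiplied by $|t|^{2n-2}$. Integrating over $|t|\le1$ gives, for $\mk$-invariant $\Omega\subset G$,
\begin{equation}\label{cone}
\vol(\Omega)=(n/\pi)^k\,\Leb\{(z_vg_v)_v:\ g\in\Omega,\ z_v\in\C,\ |z_v|\le1\}.
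\end{equation}

\begin{lem}\label{volume}
The volume $V$ of $\mx$ satisfies $4^{-k}\Delta^{k(n^2-1)}\le V\le11^k\Delta^{kn^2}$.
\end{lem}
The proof is in the Appendix.

\begin{IEEEproof}[Proof of Proposition \ref{lower}]
The set $\{\ell\le\tau\}$ is the image in $\mx$ of $\{g:\norm{g^{-1}}_F^2\le\tau kn\}$. Inversion preserves $\vol$. By (\ref{cone}), the latter set has volume at most
$$(n/\pi)^k\,\frac{(\pi\tau kn)^{kn^2}}{(kn^2)!}\le(n/\pi)^k(\pi e\tau/n)^{kn^2}.$$
Divide by the lower bound for $V$. The last assertion follows from $\pi e(4/\pi)^{1/4}<10$.
\end{IEEEproof}

Put $B=\{g\in G:d(g)\le\log2\}$ and $M=4000\,n\Delta$.

\begin{lem}\label{ball}
For every $x\in\mx$, we have $\mu(Bx)\ge M^{-kn^2}$.
\end{lem}
\begin{IEEEproof}
The unit ball of the operator norm in $M_n(\C)$ has measure $\pi^{n^2}\prod_{j=0}^{n-1}j!/(n+j)!$ \cite{Hua}, which is at least $(\pi/2n)^{n^2}$. The cone over $B$ in (\ref{cone}) contains the ball of radius $1/10$ around $I/2$. Hence $\vol(B)\ge2^{-k}(64n)^{-kn^2}$.

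Let $x=H\Gamma$. The fiber of the map $B\to\mx$, $b\mapsto bx$, through a point $b$ is $B\cap bH\Gamma H^{-1}$. It has at most $5^N$ points by Remark \ref{sep}. Lemma \ref{volume} now gives $\mu(Bx)\ge22^{-k}(1600n\Delta)^{-kn^2}\ge M^{-kn^2}$.
\end{IEEEproof}

\subsection{The spectral gap}
Let $h=(h_1\ge\dots\ge h_n)$ have sum zero, and let $a_h\in G$ equal $\diag(e^{h_i})$ in each block. Let $p(h)$ be the number of pairs $i<j$ with $h_i>h_j$, and put
$$\rho(h)=\sum_{i<j}(h_i-h_j)=\sum_{j=1}^{n-1}j(n-j)(h_j-h_{j+1}).$$
On $\mk$-invariant functions on $\mx$, define $T_hf(x)=\int_\mk f(a_hux)\,du$.

\begin{prop}\label{gap}
Let $0<\varepsilon\le1$ and $\beta=4/5$. On $\mk$-invariant functions of mean zero in $L^2(\mx)$, the norm of $T_h$ is at most $\lambda^k$, where
$$\lambda=\varepsilon^{-p(h)}\,e^{-(1-\beta-2\varepsilon)\rho(h)}.$$
If $\ma$ is fully ramified, the same holds with $\beta=2/n$.
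\end{prop}

We use the following published results. Here $\mathbb A$ is the adele ring of $K$, and $|\cdot|_v$ is the normalized absolute value.
\begin{enumerate}
\item[a)] \emph{Jacquet--Langlands} \cite{Ba}. To each automorphic representation $\Pi'$ of $\ma^\times(\mathbb A)$ with unitary central character corresponds a discrete representation $\Pi$ of $GL_n(\mathbb A)$. They are isomorphic at all split places. At the other places, their characters agree up to sign on corresponding regular elements.
\item[b)] \emph{The discrete spectrum} \cite{MW}. There are a factorization $n=mb$ and a unitary cuspidal representation $\sigma$ of $GL_m(\mathbb A)$ such that each $\Pi_v$ is the Langlands quotient of $\sigma_v|\det|_v^{(b-1)/2}\times\dots\times\sigma_v|\det|_v^{(1-b)/2}$.
\item[c)] \emph{Bounds towards Ramanujan} \cite{LRS,MS}. At every place, the Langlands exponents $\theta_i$ of $\sigma_v$ satisfy $|\theta_i|\le\frac12-\frac1{m^2+1}$.
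\item[d)] \emph{Spherical functions} \cite[Ch.~IV]{He}. The spherical function of $SL_n(\C)$ attached to the inducing characters $|\cdot|_\C^{\nu_i}$ is
$$\varphi_\nu(e^h)=\prod_{i<j}\frac{h_i-h_j}{\sinh(h_i-h_j)}\int_{U(n)}e^{\tr(\diag(2\nu)\,u\diag(h)u^\dagger)}\,du .$$
\end{enumerate}

\begin{IEEEproof}[Proof of Proposition \ref{gap}]
The space $L^2(\mx)$ is a discrete sum of irreducible representations. Let $\pi=\otimes_v\pi_v$ be a nontrivial summand with a $\mk$-fixed vector. On this vector, $T_h$ acts by a scalar of modulus $\prod_v|\varphi_{\pi_v}(e^h)|$. We show that each factor is at most $\lambda$.

\emph{Transfer to $GL_n$.} Let $\widehat\mo^1$ be the product of the norm-one groups of the completions of $\mo$. Inversion embeds $\mx$ as a closed subset of the compact space $\ma^\times\backslash\ma^\times(\mathbb A)/\R_{>0}\widehat\mo^1$. Automorphic forms span a dense space of continuous functions there, so their restrictions are dense in $L^2(\mx)$. Hence some $\Pi'$ contains an $\widehat\mo^1$-fixed form whose restriction is not orthogonal to $\pi$. Since $GL_n(\C)=\C^\times SL_n(\C)$, the representation $\Pi'_\infty$ stays irreducible on $G$, and so it is $\pi$.

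Take $\Pi,\sigma,m,b$ from a) and b). All infinite places are split. If $m=1$, then $\pi$ is trivial, so $m\ge2$.

\emph{Exponents.} Fix an infinite place. For the parameter $\nu$ of $\pi_v$, the vector $\xi=2\operatorname{Re}\nu$ has the entries
$$b+1-2l+2\theta_i,\qquad 1\le l\le b,\quad 1\le i\le m,$$
where $\sum_i\theta_i=0$. Put $\theta=\max_i|\theta_i|$, and let $s_j$ be the sum of the $j$ largest entries of $\xi$.

The terms $2\theta_i$ contribute at most $2\theta\min(j,n-j)\le(4\theta/n)\,j(n-j)$ to $s_j$. The terms $b+1-2l$ vanish if $b=1$. In general they contribute at most $j(n-j)/m$: equality holds when $m\mid j$, and their maximal contribution is linear between such values. Therefore $s_j\le\beta'j(n-j)$, where
$$\beta'=\frac{4\theta}n\quad(b=1),\qquad\beta'=\frac1m+\frac{4\theta}n\quad(b\ge2).$$
By c), $\theta\le3/10$ if $m=2$, and $\theta<1/2$ always. If $b=1$, this gives $\beta'\le\min(2/n,2/3)$. If $b\ge2$ and $m=2$, then $n\ge4$ and $\beta'\le4/5$. If $b\ge2$ and $m\ge3$, then $n\ge6$ and $\beta'\le2/3$.

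\emph{The fully ramified case.} Suppose that $\ma_\p$ is a division algebra. Its whole norm-one group lies in $\mo_\p$ and is normal in $\ma_\p^\times$. So $\Pi'_\p$ is a character $\chi\circ\Nrd$. By a), the character of $\Pi_\p$ is $\pm\chi\circ\det$ on elliptic elements. Hence $\Pi_\p$ has the same cuspidal support as $\chi\circ\det$. Being unitary, it is either $\chi\circ\det$ or the corresponding twist of the Steinberg representation, by Casselman's theorem \cite[Ch.~XI]{BW}.

The first has the Langlands exponent $(n-1)/2$, whereas b) and c) give exponents less than $b/2\le n/4$. So $\Pi_\p$ is the second. It is then tempered, which forces $b=1$. In all cases we have shown that $\beta'\le\beta$.

\emph{Decay.} The diagonal of $u\diag(h)u^\dagger$ is a convex combination of permutations of $h$. By summation by parts, the integrand in d) has modulus at most
$$\exp\Big(\sum_js_j(h_j-h_{j+1})\Big)\le e^{\beta\rho(h)}.$$
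For $y>0$ we have $y/\sinh y\le(1+2y)e^{-y}\le\varepsilon^{-1}e^{-(1-2\varepsilon)y}$. Applying this to the $p(h)$ nonzero differences $h_i-h_j$ completes the proof.
\end{IEEEproof}

\subsection{Covering the channels}
\begin{lem}\label{cover}
Let $Z\subset\mx$ be compact and $\mk$-invariant, with $\mu(Z)>0$. The complement of $\mk a_hZ$ has measure at most $\lambda^{2k}/\mu(Z)$. If $\lambda<M^{-n^2}$, then $G=Ba_hB\,\Gamma$.
\end{lem}
\begin{IEEEproof}
Let $Z'$ be the complement. Then $T_h1_{Z'}$ vanishes on $Z$, so
$$0=\langle T_h1_{Z'},1_Z\rangle\ge\mu(Z')\mu(Z)-\lambda^k\sqrt{\mu(Z')\mu(Z)}.$$
This gives the first claim.

For the second, take $Z=B\Gamma/\Gamma$. By Lemma \ref{ball}, $\mu(Z')\le\lambda^{2k}M^{kn^2}<M^{-kn^2}$. By the same lemma, no set $Bx$ is contained in $Z'$. Since $B=B^{-1}=B\mk$, every $x$ lies in $Ba_hZ$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t1}]
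Let $h$ have $\lfloor n/2\rfloor$ entries equal to $s$, as many equal to $-s$, and a zero if $n$ is odd. Then $p(h)\le n^2/2$ and $\rho(h)=\lfloor n^2/2\rfloor s\ge4n^2s/9$. Take $\beta=4/5$, $\varepsilon=1/100$ and $s=13\log(10M)$. We obtain
$$\lambda\le10^{n^2}e^{-0.08n^2s}=10^{n^2}(10M)^{-1.04n^2}<M^{-n^2}.$$
By Lemma \ref{cover}, $H=EU$ with $E\in Ba_hB$. So $\norm{E^{\pm1}}\le4(10M)^{13}<R$.
\end{IEEEproof}

\subsection{Counting the small elements of an order}
The overlap factor $5^N$ in Lemma \ref{ball} costs a constant factor in the loss. The next result removes it.

\begin{prop}\label{small}
Fix $L\ge1$, and suppose that $k\le n$. The number of $x\in\mo$ with $\norm x\le L$ is at most $\exp(O(kn^2/\log n))$, where the implied constant depends only on $L$.
\end{prop}

We need a linear analogue of Olson's theorem on product sets; see \cite{EL}. The Appendix proves it by Hamidoune's method of atoms \cite{Ha,BSZ}. A product of subspaces means the span of the products.

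\begin{lem}\label{growth}
Let $\mathcal B$ be a finite-dimensional division algebra over $\Q$, generated by a subspace $F$ that contains $1$. If $P\ne0$ is a subspace with $PF\ne\mathcal B$, then $\dim PF\ge\dim P+\frac12\dim F$.
\end{lem}

We also use the canonical filtration of a Euclidean lattice $\mathcal L$ \cite{Gr}. Call $\det^{1/\mathrm{rank}}$ the \emph{scale} of a lattice. For $\delta>0$, the filtration provides a primitive sublattice $\mathcal L[\delta]$, increasing with $\delta$, with two properties:
\begin{itemize}
\item[-] every nonzero quotient lattice of $\mathcal L[\delta]$ has scale at most $\delta$;
\item[-] every nonzero sublattice of $\mathcal L/\mathcal L[\delta]$ has scale greater than $\delta$.
\end{itemize}
Two consequences follow.
\begin{enumerate}
\item[(i)] A homomorphism $\mathcal L\to\mathcal L'$ of norm at most $c$ maps $\mathcal L[\delta]$ into $\mathcal L'[c\delta]$. Indeed, a nonzero image in $\mathcal L'/\mathcal L'[c\delta]$ would have scale at most $c\delta$.
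\item[(ii)] If $\delta\delta'<1$, then $\mathcal L^*[\delta']$ is orthogonal to $\mathcal L[\delta]$. Indeed, nonzero sublattices of $(\mathcal L[\delta])^*$ have scale at least $1/\delta$, so (i) applies to the restriction map $\mathcal L^*\to(\mathcal L[\delta])^*$.
\end{enumerate}
Finally, we use the reverse Minkowski theorem \cite{RS}. If $\mathcal L$ has rank at most $N$ and all its nonzero sublattices have scale at least $1$, then $\sum_{y\in\mathcal L}e^{-\pi t^2|y|^2}\le3/2$ for $t=10(\log N+2)$.

\begin{IEEEproof}[Proof of Proposition \ref{small}]
For bounded $n$, the claim follows from Remark \ref{sep}. Assume that $n$ is large, give $\mo$ the norm $\norm\cdot_F$, and put $\delta=n^{-1/4}$.

\emph{Step 1: $1\notin\mo[1/2]$.} For $x,y\in\mo$, the number $2\operatorname{Re}\sum_v\tr(x_vy_v)$ is an integer. So $y\mapsto2y^\dagger$ is a homomorphism $\mo\to\mo^*$ of norm $2$. By (i) and (ii), this pairing vanishes on $\mo[1/2]\times\mo[1/2]$. It does not vanish at $x=y=1$.

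\emph{Step 2: there are few classes modulo $\mo[\delta]$.} The elements to be counted satisfy $\norm x_F^2\le L^2kn$. Apply the reverse Minkowski theorem to $\delta^{-1}(\mo/\mo[\delta])$. It shows that they lie in at most
$$\tfrac32\exp(\pi t^2L^2kn/\delta^2)=\exp\big(O(kn^{3/2}\log^2n)\big)$$
classes.

\emph{Step 3: each class is small.} By taking differences, each class contains at most $|\mathcal D|$ of these elements, where
$$\mathcal D=\{x\in\mo[\delta]:\norm x\le2L\}.$$
Let $P_1$ be the rational span of $\mathcal D$, and let $w=\dim P_1$. By Remark \ref{sep}, $|\mathcal D|\le(1+4L)^w$. We may assume that $w>0$.

Put $F=\Q+P_1$ and $P_{j+1}=P_jF$. These spaces lie in the division subalgebra $\mathcal B$ of $\ma$ generated by $F$. The space $P_j$ is spanned by products of between $1$ and $j$ elements of $\mathcal D$. Right multiplication by an element of $\mathcal D$ has norm at most $2L$ on $\mo$. So by (i), these products lie in $\mo[(2L)^{j-1}\delta]$.

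Let $J$ be the largest integer with $(2L)^{J-1}\delta\le1/2$. Then $J$ is of order $\log n$. For $j\le J$, Step 1 shows that $1\notin P_j$, so $P_j\ne\mathcal B$. Lemma \ref{growth} gives $N\ge\dim P_J\ge Jw/2$. Hence $w=O(kn^2/\log n)$, and the proposition follows.
\end{IEEEproof}

\subsection{Reaching the sphere-covering bound}
We start from a bounded set that has nearly the volume of a Frobenius ball. By Proposition \ref{small}, it overlaps very little in $\mx$. We then expand it in a direction where the spectral bound matches the growth of volume.

\begin{lem}\label{start}
Fix $0<\eta<1$. For large $n$, there are $t\in[1,4/\eta]$ and a compact set $\Omega\subset SL_n(\C)$, invariant under $SU(n)$ on both sides, such that every $g\in\Omega$ satisfies
$$\norm g_F^2\le tn,\qquad\norm g^2\le10/\eta,\qquad\norm{g^{-1}}^2\le2/\eta,$$
and
$$\vol(\Omega)\ge c_\eta\Big(\frac{\pi e\,t}{(1+\eta)^2n}\Big)^{n^2},$$
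where $c_\eta>0$ depends only on $\eta$.
\end{lem}
\begin{IEEEproof}
Let $\mathcal Y_0=\{y\in M_n(\C):\norm y_F^2\le n,\ \norm y\le3\}$. A standard Gaussian matrix has operator norm $(2+o(1))\sqrt n$ and Frobenius norm $(1+o(1))n$ in probability. So $\mathcal Y_0$ fills at least half of the Frobenius ball, and Stirling's formula gives $\Leb(\mathcal Y_0)\ge(\pi e/n)^{n^2}/(2en)$.

The map $y\mapsto y^\dagger y$ sends Lebesgue measure to a multiple of Lebesgue measure on positive Hermitian matrices. Therefore
$$\mathcal Y=\{x:\ x^\dagger x=y^\dagger y+\eta I\text{ for some }y\in\mathcal Y_0\}$$
has the same measure as $\mathcal Y_0$. On $\mathcal Y$, the squared singular values lie in $[\eta,10]$, we have $\norm x_F^2\le(1+\eta)n$, and $|\det x|^{2/n}\in[\eta,1+\eta]$.

Cover the last interval by $J_\eta$ intervals $[\zeta/(1+\eta),\zeta]$ with $\eta\le\zeta\le1+\eta$. Choose one that corresponds to a fraction at least $1/J_\eta$ of $\mathcal Y$. Let $\Omega$ consist of the matrices $x/(\det x)^{1/n}$ for these $x$, with all choices of the root. Put $t=(1+\eta)^2/\zeta$.

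The three norm bounds follow at once. The chosen matrices $x$ lie in $\sqrt\zeta$ times the cone over $\Omega$. So (\ref{cone}) gives $\vol(\Omega)\ge(n/\pi)\,\zeta^{-n^2}\Leb(\mathcal Y_0)/J_\eta$, as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t2}]
The lower bound follows from Proposition \ref{lower}, since $(4n\Delta/\pi)^{1/n^2}\to1$.

For the upper bounds, take $h=((n-1)s,-s,\dots,-s)$ with $s>0$. Then $\norm{a_h^{-1}}=e^s$, $p(h)=n-1$ and $\rho(h)=n(n-1)s$. Proposition \ref{gap}, with $\beta=2/n$ and $\varepsilon=1/(2n)$, gives
\begin{equation}\label{wall}
\lambda\le(2n)^n\,e^{-(n-1)(n-3)s}.
\end{equation}

\emph{Typical channels.} Fix $\eta\in(0,1)$ with $(1+\eta)^5\le1+\epsilon$, and take $\Omega$ and $t$ from Lemma \ref{start}. Let $Z=\{g^{-1}\Gamma:g\in\Omega^k\}$. If $g^{-1}\gamma=g'^{-1}$ with $g,g'\in\Omega^k$, then $\norm\gamma\le5/\eta$. By Proposition \ref{small}, the map $\Omega^k\to Z$ is at most $e^{o(kn^2)}$ to one. With Lemma \ref{volume}, we get for large $n$
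$$\mu(Z)\ge\Big(\frac{\pi e\,t}{(1+\eta)^3n\Delta}\Big)^{kn^2}.$$
Define $s$ by
$$te^{2s}=(1+\eta)^5\,\frac{n\Delta}{\pi e}.$$
For large $n$ we have $s>0$, and $s=o(n)$ because $\log\Delta=o(n)$. So (\ref{wall}) gives $\lambda^2\le((1+\eta)e^{-2s})^{n^2}$ for large $n$. By Lemma \ref{cover}, the complement of $\mk a_hZ$ has measure at most
$$\Big(\frac{(1+\eta)^4\,n\Delta}{\pi e\,te^{2s}}\Big)^{kn^2}=(1+\eta)^{-kn^2}.$$
A channel in $\mk a_hZ$ has the form $H=ua_hg^{-1}U$ with $u\in\mk$, $g\in\Omega^k$ and $U\in\Gamma$. Hence
$$\ell(H)\le\frac{\norm{ga_h^{-1}}_F^2}{kn}\le te^{2s}\le(1+\epsilon)\frac{n\Delta}{\pi e}.$$

\emph{All channels.} Put $\kappa=n^2/((n-1)(n-3))$ and $s=\kappa\log(4M)$. Since $(2n)^n\le2^{n^2}$, the bound (\ref{wall}) gives $\lambda\le(2M)^{-n^2}$. By Lemma \ref{cover}, every $H$ is $EU$ with $\norm{E^{-1}}\le4e^s$. So $\ell(H)\le16(4M)^{2\kappa}$. This is $O(n^2\Delta^2)$, because $\kappa=1+O(1/n)$ and $\log M=o(n)$.
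\end{IEEEproof}

\section{Conclusions}
Algebraic reduction extends to division algebras of every degree with polynomial loss. For fully ramified algebras of large degree, the typical loss is the smallest that the volume allows, and it depends asymptotically on the algebra only through $n\Delta$.

Some questions remain open. The worst-case loss is located only between the orders $n\Delta$ and $(n\Delta)^2$. Each step of the search scans a list for which our bound is exponential in $N\log R$, and we do not claim a running time polynomial in $n$. The constants of Theorem \ref{t1} are also crude: for the Golden Code, the explicit polyhedron of \cite{LRB} gives a far better bound.

\appendix
\subsection{Proof of Lemma \ref{volume}}
The Tamagawa number of the norm-one group of $\ma$ is $1$ \cite{We}. The Tamagawa measure is the quotient, along $\Nrd$, of the adelic measures that give covolume $1$ to $\ma$ and to $K$.

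At each finite place, give mass $1$ to $\mo_\p$ and to $\mo_{K,\p}$. The measures at infinity are then Lebesgue measure divided by $\Delta^{kn^2}$ and by $\delta_K$, respectively. Write $q=q_\p$. The residue algebra of $\mo_\p$ is $M_{n/e_\p}(\mathbb F_{q^{e_\p}})$, and $\Nrd\mo_\p^\times=\mo_{K,\p}^\times$. So the norm-one group of $\mo_\p$ has mass $1/c_\p$, where
$$c_\p=(1-q^{-1})\prod_{j=1}^{n/e_\p}(1-q^{-je_\p})^{-1}.$$
By strong approximation, $V=\Delta^{kn^2}\delta_K^{-1}\prod_\p c_\p$.

For the upper bound, we have $\delta_K\ge2^{-k}$ and $\prod_\p c_\p\le\prod_{j\ge2}\zeta(j)^{2k}<2.3^{2k}$.

For the lower bound, $c_\p\ge1$ at split primes and $c_\p\ge1-q^{-1}$ at ramified primes. By (\ref{Delta}),
$$V\ge\Delta^{k(n^2-1)}\prod_{e_\p>1}q_\p^{1/4}(1-q_\p^{-1}).$$
The factors exceed $1$ for $q\ge4$, exceed $0.59$ for $q=2$, and exceed $0.87$ for $q=3$. There are at most $2k$ primes of each of the last two norms, and $(0.59\cdot0.87)^2>1/4$. \qed

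\subsection{Proof of Lemma \ref{growth}}
Consider the numbers $\dim PF-\dim P$ for $P\ne0$ with $PF\ne\mathcal B$, together with the numbers $\dim FP-\dim P$ for $P\ne0$ with $FP\ne\mathcal B$. Let $\kappa$ be the least of them all, and let $P$ be a minimizer of least dimension $p$. Passing to the opposite algebra if necessary, assume that $P$ is of the first kind. After multiplying $P$ on the left, assume that $1\in P$. Put $b=\dim\mathcal B$.

The trace form of $\mathcal B$ is nondegenerate, and $P'=(PF)^\perp$ satisfies $FP'\subset P^\perp$. Therefore $P'$ is a minimizer of the second kind, of dimension $b-p-\kappa$. It follows that $2p+\kappa\le b$.

Let $0\ne x\in P$. Then $P_1=x^{-1}P$ is another minimizer containing $1$. Put $I=P\cap P_1\ne0$. We have $\dim IF\ge\dim I+\kappa$, so
$$\dim(P+P_1)F\le2(p+\kappa)-\dim IF\le\dim(P+P_1)+\kappa<b.$$
By the definition of $\kappa$, the first two inequalities are equalities. So $I$ is a minimizer, and $I=P$ by the choice of $p$. Thus $xP=P$ for every nonzero $x\in P$, and $P$ is a division subalgebra.

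The left $P$-vector space $PF$ contains $P$ and $F$. It differs from $P$, because $F$ generates $\mathcal B$ and $P\ne\mathcal B$. Hence $\dim PF\ge2p$, and $\kappa\ge\frac12\dim PF\ge\frac12\dim F$. \qed

\end{document}
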